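\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\mathcal{O}^{\hbar}}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\vdim}{\operatorname{vdim}}

\title{Coherent Quantization using Coloured Cobordisms}
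\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li-Bland and \v{S}evera quantized moduli spaces of flat connections on surfaces with coisotropic boundary conditions, functorially for embeddings which respect a chosen skeleton. We extend their functor to three-dimensional coloured cobordisms, for any affine algebraic group and any coisotropic subgroups. Wherever the moduli space of a cobordism has the expected dimension, it is quantized by a flat bimodule, and these bimodules glue. Cobordisms which define maps of moduli spaces are quantized by algebra homomorphisms, compatibly with composition. As applications, we treat surfaces with coloured boundary circles, the multiplication of a symplectic groupoid, and homology cylinders.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Coloured Cobordisms, and Moduli Spaces}\label{sec:intro}
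Let $G$ be an affine algebraic group over an algebraically closed\footnote{This lets us test invariance on $\K$-points. Section~\ref{sec:hb}, and hence Theorem~\ref{thm:surf} for bordered surfaces, is valid over any field of characteristic zero.} field $\K$ of characteristic zero. Let $\g$ be its Lie algebra, and fix $t\in(S^2\g)^G$. We do not assume that $G$ is reductive or that $t$ is non-degenerate. A closed subgroup $C\subseteq G$ with Lie algebra $\mf c$ is \emph{coisotropic} if $t\in\mf c\otimes\g+\g\otimes\mf c$. A \emph{colour} is a coisotropic subgroup together with a sign. The signs serve only for the comparison with \cite{LS15}, and may all be taken positive.

A \emph{coloured surface} is a compact oriented surface $\Sigma$ with finitely many disjoint segments and circles in its boundary, called \emph{walls}, each of which carries a colour. A morphism is an orientation preserving embedding taking every wall into a wall of the same colour. We call $\Sigma$ \emph{bordered} if all its walls are segments and it has no closed component. The surfaces of \cite{LS15} are the bordered ones with a wall in each component.

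A \emph{coloured cobordism} $W:\Sigma_0\to\Sigma_1$ between bordered surfaces is a compact oriented 3-manifold with corners and without closed components, with top face $\Sigma_0$ and bottom face $\Sigma_1$. The rest of its boundary contains finitely many disjoint connected compact subsurfaces, again called walls. Each wall carries a colour and a \emph{framing}, that is, a nowhere vanishing tangent vector field. Near $\Sigma_i$ the cobordism is the product $\Sigma_i\times I$, framed by the upward direction. There is no restriction on the topology of $W$. The walls may also have any topology, except that none may be a closed surface.

Let $\M_\Sigma$ and $\M_W$ be the moduli spaces of flat $G$-bundles with a flat reduction over each wall $w$ to its colour $C_w$. Restriction gives a correspondence
\begin{equation}\label{eq:corr}
\M_{\Sigma_0}\xleftarrow{\ r_0\ }\M_W\xrightarrow{\ r_1\ }\M_{\Sigma_1}.
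\end{equation}
The expected dimension of $\M_W$, as a stack, is
\begin{equation}\label{eq:vdim}
\vdim W=-\chi(W)\dim G+\sum_w\chi(w)\dim(G/C_w).
\end{equation}
We call a point \emph{regular} if the local dimension there equals $\vdim W$. Regular points may be singular, and they may have stabilizers.

For a bordered surface, $\M_\Sigma$ is Poisson \cite{LS12}, and Li-Bland and \v Severa quantized it using a Drinfel'd associator and a skeleton of $\Sigma$ \cite{LS14}. The main theorem of \cite{LS15} (Theorem~4.1 there) makes this quantization functorial for embeddings compatible with skeleta. Its authors left two problems open: to dispense with the skeleton, and to pass from embeddings to cobordisms.

Independence of the skeleton has since been proved by Karlsson, Keller, M\"uller and Pulmann \cite{KKMP}, using the factorization homology approach of \cite{BBJ}. Pulmann \cite{Pu} gave explicit isomorphisms, for arbitrary $(\g,t)$. In dimension three the closest results come from skein theory. For reductive groups and no walls, Gunningham, Jordan and Safronov \cite{GJS} express skein modules as relative tensor products of deformation quantization modules; see also \cite{GS,Bai}. Brown and Jordan \cite{BJ}, building on \cite{JLSS}, allow parabolic defects. They replace the basic affine space by its affine closure, and state the classical limit for 3-manifolds as an expectation. Boundary defects labelled by module categories are studied in \cite{KR}.

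The main result of this paper solves the second problem. To every coloured 3-manifold we attach a sheaf on its representation scheme, whose classical limit is the structure sheaf. These sheaves satisfy excision (Theorem~\ref{thm:exc}) and are flat in $\hbar$ at all regular points (Theorem~\ref{thm:flat}). From this we obtain the following.
\begin{itemize}
\item The regular part of every correspondence \eqref{eq:corr} is quantized by a bimodule. Where the moduli stacks are schemes, gluing of cobordisms becomes the tensor product of bimodules (Theorem~\ref{thm:cob}).
\item Where \eqref{eq:corr} is regular and is the graph of a map, that map is quantized by a homomorphism. The homomorphism depends only on the cobordism and respects composition (Theorem~\ref{thm:cob}).
\item The functor of \cite{LS15} extends to all embeddings of all coloured surfaces, including those with circular walls and, on the regular locus, closed ones (Theorem~\ref{thm:surf}).
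\end{itemize}
To our knowledge, neither the construction for general coisotropic walls nor the flatness theorem has appeared before. We make no claim to skeleton independence itself.

Let us outline the method. On a handlebody whose walls are discs, the representation scheme is smooth, and skein theory deforms its functions. Embeddings act by differential operators, so they act on locally defined functions too. This matters because $G/C$ may have no non-constant global functions. For a general 3-manifold we take the colimit over all embedded handlebodies. Excision computes this colimit from a splitting into two handlebodies, as the zeroth homology of a complex of flat modules. At $\hbar=0$ this is a bar complex, and at a regular point its first homology vanishes. Flatness follows.

Regularity cannot be omitted (Example~\ref{ex:torsion}), and the quantization does depend on the framings (Example~\ref{ex:anomaly}). We do not treat walls of different colours which touch, nor cobordisms between surfaces which are not bordered.

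\subsection{Acknowledgements}
Several ideas below are borrowed. The classical theory of cobordisms with coloured boundary is due to \v Severa \cite{Se02,Se11}. Gates and internal skein modules come from \cite{BBJ,GJS}, and the cutting of skeins from Walker \cite{Wa}; see also \cite{Co}. Habiro and Massuyeau \cite{HM} showed that the Kontsevich integral is functorial for embeddings of handlebodies, and Lemma~\ref{lem:hb} is a coloured, local form of this fact. The extension from handlebodies by a colimit, and the resulting van Kampen theorem, follow an idea of Habiro which Korinman and Murakami carried out for $\mathrm{SL}_2$ \cite{KM}. Bar complexes of internal skein modules appear in \cite{GJS,Bai}.

\section{Preliminaries}

We fix $n\geq1$ and work over $R=\K[\hbar]/(\hbar^n)$. All constructions commute with lowering $n$, and we pass to the limit in \S~\ref{sec:ungated}. Points of schemes are closed points.

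\subsection{The Drinfel'd Category}
Fix a Drinfel'd associator $\Phi$. Let $\C$ be the category of finite dimensional $G$-modules, with morphisms $\Hom_G(V,V')\otimes R$ and the usual tensor product. Its associativity constraint is $\Phi(\hbar t^{1,2},\hbar t^{2,3})$, and its braiding is the flip composed with $e^{\hbar t/2}$. It is a ribbon category with the usual dual objects and with twist $e^{\hbar c/2}$, where $c\in U(\g)$ is the image of $t$ \cite{Dr,Ca,KT}. Hence $\C$-labelled ribbon graphs in a ball can be evaluated \cite{RT}. We use two features of $\C$.
\begin{itemize}
\item[(D1)] Each structure morphism (associativity, braiding, twist, evaluation, coevaluation) is the classical one, composed with the action of an element of $U(\g)^{\otimes k}\otimes R$. This element is congruent to $1$ modulo $\hbar$ and does not depend on the objects.
\item[(D2)] A parenthesized braid with blackboard framing acts by its permutation, composed with a polynomial in the $\hbar t^{a,b}$, $a\neq b$, with constant term $1$.
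\end{itemize}

\subsection{Flat Modules}
Since $R$ is local and Artinian, an $R$-module $M$ is flat if and only if it is free, if and only if $\operatorname{Tor}_1^R(M,\K)=0$.

\begin{Lemma}\label{lem:alg}
\begin{enumerate}
\item A map of $R$-modules $M\to M'$ which is surjective modulo $\hbar$ is surjective. If $M'$ is flat and the map is injective modulo $\hbar$, then it is injective.
\item If a complex $F_2\to F_1\to F_0$ of flat $R$-modules is exact at $F_1$ modulo $\hbar$, then the cokernel $Q$ of $F_1\to F_0$ is flat.
\end{enumerate}
\end{Lemma}
\begin{proof}
Surjectivity follows from $\hbar^n=0$. For injectivity, consider
$$M/\hbar M\to\hbar^kM/\hbar^{k+1}M\to\hbar^kM'/\hbar^{k+1}M'\cong M'/\hbar M',\qquad k<n.$$
The first map is onto and the composite is injective, so the second map is injective. For (2), add a free summand to $F_2$ to obtain the start of a free resolution of $Q$. This exhibits $\operatorname{Tor}_1^R(Q,\K)$ as a quotient of $H_1(F/\hbar F)=0$.
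\end{proof}

\subsection{Coloured 3-Manifolds and Gates}
A \emph{coloured 3-manifold} is a compact oriented 3-manifold $N$ without closed components, with coloured framed walls in $\partial N$ as in \S~\ref{sec:intro}. Corners are smoothed when convenient. We write $P$ for the union of the walls, and call $\partial N\setminus P$ the \emph{free boundary}. It meets every component of $\partial N$, since no wall is closed. The basic example is $\Sigma_I:=\Sigma\times I$, framed upwards.

A \emph{gate} is a small square $\{(y,z)\in[0,1]^2\}$ embedded in the free boundary, compatibly with the orientation. It has positive sign and framing $\partial_y$. We equip $N$ with a finite set $S$ of disjoint gates, and say that $N$ is \emph{gated} if $S$ meets every component.

\begin{Definition}
An \emph{embedding} $j:N\to N'$ is an orientation preserving embedding of manifolds which takes each wall into a wall of the same colour, and each gate into a gate by a map $(y,z)\mapsto(y,\lambda(z))$ with $\lambda$ increasing. It comes with two further data:
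\begin{itemize}
\item a homotopy, taken up to deformation, from the image of the framing of $N$ to the framing of $N'$;
\item for each gate of $N'$, a parenthesization of the ordered set of gates sent into it.
\end{itemize}
An \emph{isotopy} is a continuous family of embeddings, with constant parenthesizations.
\end{Definition}

Embeddings compose in the evident way. Suppose that $j$ and $j'$ are isotopic apart from their parenthesizations. We write $\Phi^{j,j'}\in U(\g^S)\otimes R$ for the associativity constraint leading from the first parenthesization to the second. By Mac Lane's coherence theorem, these elements are transitive and compatible with composition of embeddings.

Choose a base point in each wall and each gate. Let $\tilde X_N$ be the affine scheme of homomorphisms from the resulting fundamental groupoid to $G$ which send $\pi_1(w)$ into $C_w$ for every wall $w$. Put
$$X_N=\tilde X_N\Big/\prod_wC_w,\qquad \M_N=X_N/G^S .$$
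As in \cite{LS15}, these are quotients of ringed spaces, so their functions are the invariant functions on invariant open sets. An embedding $j$ gives a restriction map $r_j:X_{N'}\to X_N$.

If $N$ is gated, then $X_N$ is a closed subscheme of $\Hom(\Pi_1(N,S),G)\times\prod_wG/C_w$. It classifies flat bundles with reductions over the walls and trivializations over the gates. Adding a gate replaces $X_N$ by a principal $G$-bundle over it, so $\M_N$ does not depend on $S$. With $\vdim$ as in \eqref{eq:vdim}, we set
$$d(N)=\vdim N+|S|\dim G,$$
and call $x\in X_N$ \emph{regular} if $\dim_xX_N=d(N)$. This depends only on the image of $x$ in $\M_N$.

\section{Quantization of Coloured 3-Manifolds}

\subsection{Handlebodies}\label{sec:hb}
By a \emph{handlebody} we mean a coloured 3-manifold $B$ whose walls are discs, and each of whose components is a ball with 1-handles containing a wall or a gate. We refer to the walls and gates together as the \emph{discs} of $B$, and to their base points as centres.

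A handlebody is the thickening of an oriented ribbon graph $\Gamma$ whose vertices are the discs. We call $\Gamma$, together with a parenthesization of the edges at each vertex, a \emph{spine}. If $E$ is its set of edges, then $\tilde X_B=G^E$. In particular, if $B$ is gated, then $X_B$ is smooth of pure dimension $d(B)$.

Let $\Sk(B)$ be the $R$-module spanned by the $\C$-labelled ribbon graphs in $B$ which have exactly one end at the centre of each disc, framed by the vector field there. At a positive disc the strand leaves the boundary and carries a \emph{state}, which is a vector in its label $V$. At a negative disc it arrives, and its state lies in $V^*$. The relations are isotopy, the local relations of $\C$, linearity in the states, and absorption into a state of a coupon on the adjacent strand. One copy of $G$ acts on the states at each disc.

Given a spine, consider a product of matrix coefficients $f=\prod_e\langle\xi_e,g_ev_e\rangle\in\OO(G^E)$, with $v_e\in V_e$ and $\xi_e\in V_e^*$. Label the edge $e$ by $V_e$, and place $v_e$ at its start and $\xi_e$ at its end. At each disc, join the incident edges by an identity coupon, reading an edge of the wrong direction as $V_e^*$. Take the tensor product of the vectors placed there as the state. Call the resulting skein $\sigma_\Gamma(f)$.

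\begin{Lemma}\label{lem:cut}
This defines an equivariant isomorphism $\sigma_\Gamma:\OO(G^E)\otimes R\to\Sk(B)$.
\end{Lemma}
\begin{proof}
This is the standard cutting argument \cite{Wa,Co}. The meridian discs of the edges cut $B$ into balls, each containing one vertex. Every skein is equivalent to one which crosses the $e$-th meridian in a single strand, with some label $V_e$. Every relation is a composite of relations inside the balls and of moves which push a coupon across a meridian. So $\Sk(B)$ is the coend, over the objects $V_e$, of the tensor product of the skein modules of the balls.

By evaluation and the Yoneda lemma, the skein module of one ball is the tensor product over $R$ of the modules $V_e\otimes R$ or $V_e^*\otimes R$ on its meridians. Finally, $\int^{V}V^*\otimes V=\OO(G)$ for every affine algebraic group.
\end{proof}

Let $\A_B$ be the sheaf of $R$-modules $\OO_{X_B}\otimes R$, with its actions of $G^S$ and $\g^S$. We regard it as attached to a spine. The next lemma, applied to the identity, canonically identifies the sheaves attached to different spines.

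\begin{Lemma}\label{lem:hb}
An embedding of handlebodies $j:B\to B'$ induces a map $j_*:r_j^{-1}\A_B\to\A_{B'}$. It is equivariant for the actions at the gates of $B'$, and equals $r_j^*$ modulo $\hbar$. The assignment $j\mapsto j_*$ respects composition and disjoint union. If $j$ and $j'$ are isotopic apart from their parenthesizations, then
\begin{equation}\label{eq:repar}
j_*=j'_*\circ\Phi^{j,j'}.
\end{equation}
\end{Lemma}
\begin{proof}
We first define a map of skein modules. Let $d'$ be a disc of $B'$, and consider the images of the centres of the discs sent into it. A \emph{collection} at $d'$ is a motion of these points, keeping them distinct, to a parenthesized row at the centre of $d'$, transverse to the framing. At a gate we slide along the $z$-direction and use the given parenthesization. At a wall we choose any collection.

Attach a collar to $\partial B'$. Given a skein in $B$, take its image under $j$ and continue its ends through the collar. First turn their framings by the homotopy belonging to $j$. Then follow the collections, using the framing of $B'$. Finally join the ends at each disc by an identity coupon and tensor their states. This gives an equivariant map $\Sk(B)\to\Sk(B')$. A composite of two such maps is the map of the composite embedding, for a suitable choice of collections. An isotopy of $j$ can be absorbed into the collections.

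Next we express this map in terms of spines $\Gamma$ and $\Gamma'$. Take $f=\prod_e\langle\xi_e,g_ev_e\rangle$, cut the image of $\sigma_\Gamma(f)$ along the meridians of $B'$, and evaluate in each ball. By (D1), the resulting function on $G^{E'}$ is a finite $R$-linear combination of products over $e$ of expressions
$$\langle\xi_e,\ u_0\,g_1^{\pm1}u_1\cdots g_m^{\pm1}u_m\,v_e\rangle .$$
Here $g_1^{\pm1}\cdots g_m^{\pm1}$ is the holonomy along $j(e)$. The coefficients and the $u_i\in U(\g)$ do not depend on the $V_e$, $v_e$, $\xi_e$. Moving all the $u_i$ to one side by the adjoint action, we see that our map has the form
\begin{equation}\label{eq:diff}
f\longmapsto\sum_\alpha a_\alpha\cdot r_j^*(u_\alpha f),\qquad
\sum_\alpha a_\alpha\otimes u_\alpha\in\OO(G^{E'})\otimes U(\g^E)\otimes R,
\end{equation}
where the tensor is $1\otimes1$ modulo $\hbar$. Formula \eqref{eq:diff} makes sense for locally defined $f$. Operators of this form are closed under composition and under gauge transformations. They are determined by their values on global functions, because $G^E$ is affine. So equivariance and the identities above persist for local sections. In particular, \eqref{eq:diff} takes functions invariant under the wall groups to functions of the same kind. This defines $j_*$.

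It remains to change the collection at one disc. Two collections differ by a parenthesized braid. This braid has blackboard framing, since a nowhere vanishing vector field on a disc is homotopic to a constant one. By (D2), the change precomposes \eqref{eq:diff} with a polynomial in the $\hbar t^{a,b}$ with constant term $1$, where $a\neq b$ run over the discs of $B$ sent into the given disc. At a gate, a change of parenthesization gives \eqref{eq:repar}. At a wall, each $t^{a,b}$ annihilates the sections of $\A_B$, since $t\in\mf c\otimes\g+\g\otimes\mf c$. So $j_*$ does not depend on the collections at the walls.
\end{proof}

\subsection{The sheaf $\A_N$ associated to a gated 3-manifold}

\begin{Definition}
Let $N$ be gated. The sheaf $\A_N$ on $X_N$ is the quotient of $\bigoplus_er_e^{-1}\A_B$, where $e:B\to N$ runs over all embeddings of gated handlebodies, by the relations
\begin{equation}\label{eq:rel}
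[e\circ k,f]=[e,k_*f],\qquad [e,f]=[e',\Phi^{e,e'}f].
\end{equation}
Here $[e,f]$ is the class of a germ $f$ in the summand $e$, and $k$ is any embedding of gated handlebodies. In the second relation, $e$ and $e'$ are isotopic apart from their parenthesizations.
\end{Definition}

If $N$ is a handlebody, then $[e,f]\mapsto e_*f$ identifies this sheaf with the previous one. The actions of $G^S$ and $\g^S$ on the summands descend to $\A_N$. An embedding $j$ acts by $j_*[e,f]=[j\circ e,f]$. This is functorial and equivariant, and it satisfies \eqref{eq:repar}. Disjoint union of handlebodies gives an external product $f\otimes f'\in\A_{N\sqcup N'}$, and the empty handlebody gives a section $1$. Finally, $[e,f]\mapsto r_e^*f$ defines a natural map
\begin{equation}\label{eq:cl}
\A_N/\hbar\A_N\longrightarrow\OO_{X_N}.
\end{equation}

\subsection{Excision}
Let $N$ be gated, and let $\Sigma\subset N$ be a properly embedded surface dividing $N$ into $N_1$ and $N_2$. We call $\Sigma$ a \emph{cut} if
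\begin{itemize}
\item $\partial\Sigma$ is transverse to $\partial P$ and meets $P$ in segments;
\item $\Sigma$ meets each gate in the line $z=\frac12$ or not at all;
\item every component of $\Sigma$ meets a gate.
\end{itemize}
After a homotopy, the framing is constant along a bicollar $\Sigma_I$. Then $N_1$, $N_2$ and $\Sigma_I$ are gated, and $\Sigma_I$ is a handlebody. Put $M=X_{N_1}\times X_{N_2}$ and $Y=X_{\Sigma_I}$, and let $p,q:M\to Y$ be the restrictions from the two factors. Flat bundles glue and Euler characteristics add, so
\begin{equation}\label{eq:fibre}
X_N=X_{N_1}\times_YX_{N_2},\qquad d(N)=d(N_1)+d(N_2)-d(\Sigma_I).
\end{equation}

Let $L_k=N_1\sqcup\Sigma_I\sqcup\dots\sqcup\Sigma_I\sqcup N_2$, with $k$ middle terms. Let $c_k:L_k\to N$ place the pieces side by side. For $0\le i\le k$, let $a_i:L_k\to L_{k-1}$ merge the $i$-th pair of consecutive pieces. Parenthesize these embeddings arbitrarily.

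Fix $x\in X_N$, and let $F_k$ be the stalk of $\A_{L_k}$ at $r_{c_k}(x)$. Define
$$\partial_i=(a_i)_*\circ\Phi^{c_k,\,c_{k-1}a_i}:F_k\to F_{k-1},\qquad \partial=\sum_i(-1)^i\partial_i .$$
By equivariance and coherence, $\partial_i\partial_l=b_*\circ\Phi^{c_k,\,c_{k-2}b}$ with $b=a_ia_l$. By \eqref{eq:repar}, this depends only on the unparenthesized isotopy class of $b$. So the $\partial_i$ satisfy the simplicial identities, and $\partial^2=0$. Similarly $(c_0)_*\partial=0$.

\begin{Theorem}\label{thm:exc}
For every cut and every $x\in X_N$, the sequence
$$F_1\xrightarrow{\ \partial\ }F_0\xrightarrow{(c_0)_*}\A_{N,x}\longrightarrow0$$
is exact.
\end{Theorem}
\begin{proof}
Write $Q_N$ for the cokernel of $\partial$. All stalks below are taken at restrictions of $x$.

Suppose first that $N_1$ and $N_2$ are handlebodies. Then $F_k/\hbar F_k$ is a local ring of $M\times Y^k$, and modulo $\hbar$ we have
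\begin{equation}\label{eq:d1}
(\partial f)(m)=f(m,p(m))-f(m,q(m)).
\end{equation}
The image of this map is the ideal of $X_N$ in $M$. Thus
\begin{equation}\label{eq:Qcl}
Q_N/\hbar Q_N=\OO_{X_N,x}.
\end{equation}
If $N$ is also a handlebody, then $\A_{N,x}$ is flat, and $Q_N\to\A_{N,x}$ is bijective by Lemma~\ref{lem:alg}.

In general, let $Z$ be the union of $\Sigma$ and the gates. Call $K\subseteq N$ \emph{adapted} if it is a regular neighbourhood of $Z\cup\gamma$, for a finite graph $\gamma$ with the following properties. The set $\gamma\cap\Sigma$ is finite, $\gamma$ meets $\partial N$ only in univalent vertices interior to walls and gates, and each component of $\gamma$ reaches a gate. The walls of $K$ are the components of $K\cap P$. They are discs, since $\Sigma\cap P$ consists of segments.

Each of $K$, $K\cap N_1$ and $K\cap N_2$ is obtained from a thickening of $\Sigma$ by adding 0-handles and 1-handles. So all three are gated handlebodies, and the first case gives a map
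$$\psi_K:\A_{K,x}\cong Q_K\longrightarrow Q_N .$$
These maps are compatible with inclusions of adapted sets, since $c_0$ and the $a_i$ can be chosen to move only points close to $Z$.

Now let $e:B\to N$ be an embedding of a gated handlebody. Choose a core graph $\gamma_B\subset B$, meeting $\partial B$ exactly in the centres of the discs. By an isotopy which fixes $\gamma_B$ and the gates, $B$ shrinks into any neighbourhood of their union.

Suppose that $e(\gamma_B)\cap\Sigma$ is finite. Then some adapted $K$ is a neighbourhood of $e(\gamma_B)$, and shrinking gives an embedding $e^K:B\to K$, unique up to isotopy. The map
$$\psi_e=\psi_K\circ e^K_*$$
does not depend on $K$, since any two choices contain a third.

In a generic isotopy $e_s$, the set $e_s(\gamma_B)\cap\Sigma$ is finite for every $s$. An adapted set chosen for $s_0$ also serves for all nearby $s$, and the embeddings $e_s^K$ are isotopic. So $\psi_{e_s}$ is locally constant in $s$, hence constant. Therefore $\psi_e$ is defined for every $e$, by general position, and depends only on the isotopy class. Moreover $\psi_e=\psi_K\circ e_*$ whenever $e$ lands in the interior of an adapted set $K$.

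After an isotopy, both sides of either relation in \eqref{eq:rel} lie in a single adapted set. There the relation holds by Lemma~\ref{lem:hb}. So the $\psi_e$ define a map $\psi:\A_{N,x}\to Q_N$, and $(c_0)_*\psi=\mathrm{id}$ by construction.

Finally, any handlebody in $N_1\sqcup N_2$ shrinks into $(K\cap N_1)\sqcup(K\cap N_2)$ for some adapted $K$. So the images of the $Q_K$ span $Q_N$, and $\psi$ is onto. Hence $\psi$ is inverse to $(c_0)_*$.
\end{proof}

\subsection{Flatness}

\begin{Theorem}\label{thm:flat}
Let $N$ be any gated coloured 3-manifold. Then \eqref{eq:cl} is an isomorphism. The regular points form an open subset of $X_N$, and over this subset $\A_N$ is flat over $R$.
\end{Theorem}

The proof needs a coloured form of Heegaard splitting.

\begin{Lemma}\label{lem:split}
Every gated $N$ has a cut for which $N_1$ and $N_2$ are handlebodies.
\end{Lemma}
\begin{proof}
We may assume that $N$ is connected. No wall is closed, so some disjoint proper arcs cut the walls into discs. Remove from $N$ a half-ball neighbourhood of each arc, and also a half-ball $b_0$ containing one half of a chosen gate. This does not change the topological type of $N$.

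Since $\partial N\neq\emptyset$, there is a handle decomposition without 3-handles. Move the ends of the cocores of its 2-handles into the free boundary of $N$, away from the gates and the half-balls. Remove tubular neighbourhoods of these cocores. What remains is a connected handlebody $N_1'$, and what has been removed is a disjoint union of balls $b_0,\dots,b_m$. All the walls on both sides are discs.

The surface $\partial N_1'$ is connected. In it, choose disjoint arcs from the frontier of $b_0$ to the frontiers of $b_1,\dots,b_m$. Push their interiors slightly into $N_1'$, and transfer tubular neighbourhoods of them to the removed part. The removed part becomes a single ball $N_2$. The remainder $N_1$ is still a handlebody, since the arcs are parallel to the boundary. The common frontier is connected, meets the walls in segments, and crosses the chosen gate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
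Choose a cut as in Lemma~\ref{lem:split}. Theorem~\ref{thm:exc} and \eqref{eq:Qcl} give the first claim.

The schemes $M$ and $Y$ are smooth. By \eqref{eq:fibre}, $d(N)=\dim M-\dim Y$, and $X_N$ is locally cut out of $M$ by $\dim Y$ equations. Hence $\dim_xX_N\geq d(N)$ everywhere, and equality is an open condition.

Let $x$ be regular. The modules $F_k$ are flat. By Theorem~\ref{thm:exc} and Lemma~\ref{lem:alg}, it suffices to show that $F_2\to F_1\to F_0$ is exact modulo $\hbar$. There the second map is \eqref{eq:d1}, and the first is
$$(\partial g)(m,y)=g(m,p(m),y)-g(m,y,y)+g(m,y,q(m)).$$
Let $O=F_1/\hbar F_1$, which is a local ring of $M\times Y$. Let $I_p,I_q\subset O$ be the ideals of the graphs of $p$ and $q$. These graphs are smooth of codimension $\dim Y$, and their intersection is $X_N$. Since $x$ is regular, they meet in the expected dimension. So a regular sequence generating $I_q$ remains regular on the Cohen--Macaulay ring $O/I_p$. It follows that
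$$(I_p\cap I_q)/I_pI_q=\operatorname{Tor}_1^O(O/I_p,O/I_q)=0.$$

Now let $f\in O$ satisfy $\partial f=0$. Any function of $m$ alone is the boundary of itself. Subtracting $f(m,p(m))$, we may therefore assume that $f\in I_p\cap I_q=I_pI_q$. For $a\in I_p$ and $b\in I_q$, the function $g(m,y,y')=a(m,y)\,b(m,y')$ has boundary $-ab$. So $f$ is a boundary.
\end{proof}

\begin{Example}[Regularity is needed]\label{ex:torsion}
Let $t\neq0$ and $n=2$. Take $N=S^2\times I$ with no walls and one gate on each boundary sphere. Then $X_N=G$, whereas $d(N)=0$. Let $e$ embed a tube joining the two gates. Since $\pi_1(\mathrm{SO}_3)=\mathbb Z/2$, the embedding $e$ is isotopic to itself with two full twists inserted. Hence
$$0=[e,(e^{\hbar c}-1)f]=\hbar\,[e,cf].$$
The class $[e,cf]$ reduces to $cf$, and at every point some $f$ makes this germ non-zero. So $\A_N$ is nowhere flat, although $X_N$ is smooth.
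\end{Example}

\subsection{Removing the gates}\label{sec:ungated}

\begin{Lemma}\label{lem:desc}
Let $j:N\to N'$ be injective on gates, and let $T$ be the set of gates of $N'$ which it misses. Let $U\subseteq X_N$ and $U'\subseteq X_{N'}$ be open sets over which $\A_N$ and $\A_{N'}$ are flat. Suppose that $r_j$ identifies $U$ with the ringed space $U'/G^T$. Then $j_*:\A_N(U)\to\A_{N'}(U')^{G^T}$ is bijective.
\end{Lemma}
\begin{proof}
Write $r$ for $r_j|_{U'}$. Filter the sheaf $\mathcal B=(r_*\A_{N'})^{G^T}$ by the subsheaves $(r_*\hbar^k\A_{N'})^{G^T}$. By flatness, $\operatorname{gr}^k\mathcal B$ embeds in $(r_*\OO_{U'})^{G^T}=\OO_U$ for $k<n$. The composite
$$\OO_U=\operatorname{gr}^k\A_N\to\operatorname{gr}^k\mathcal B\hookrightarrow\OO_U$$
is the identity. So $j_*$ is an isomorphism on each graded piece.
\end{proof}

Let $N$ be a coloured 3-manifold, and let $U$ be an open subset of the regular locus $\M_N^\reg$. By a \emph{gate set} we now mean one which meets every component. For a gate set $S$, let $U_S$ be the preimage of $U$ in $X_{(N,S)}$. Define
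$$\Oh_N(U)=\varprojlim_n\ \A_{(N,S)}(U_S)^{G^S}.$$
By Lemma~\ref{lem:desc}, enlarging $S$ does not change this module. Two gate sets are compared by adjoining to each a third one, disjoint from both. The comparison is transitive and independent of the third set, as one sees by adjoining a fourth.\footnote{We shrink gates whenever more room is needed. This is a contractible choice.} So $\Oh_N$ is a sheaf on $\M_N^\reg$ which depends only on $N$.

By Theorem~\ref{thm:flat}, $\Oh_N(U)$ is a topologically free $\K\hh$-module, and its reduction modulo $\hbar$ embeds in $\OO_{\M_N}(U)$. We say that it is a \emph{deformation} if this embedding is onto.

Let $S_0$ have one gate in each component, and put $\mathbf G=G^{S_0}$. Call $U$ \emph{tame} if $U_{S_0}$ is affine and $H^1(\mathbf G,\OO(U_{S_0}))=0$. The second condition is automatic for reductive $G$. Call $U$ \emph{principal} if $U_{S_0}$ is a principal $\mathbf G$-bundle over an affine scheme, that is, if the moduli stack over $U$ is an affine scheme. Principal open sets are tame.

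\begin{Lemma}\label{lem:tame}
If $N$ is a handlebody, or if $U\subseteq\M_N^\reg$ is tame, then $\Oh_N(U)$ is a deformation of $\OO_{\M_N}(U)$.
\end{Lemma}
\begin{proof}
For a handlebody, a spine identifies $\A_N$ equivariantly with $\OO_{X_N}\otimes R$.

Let $U$ be tame. Take disjoint gate sets $S_1,S_2,S_3$, each with one gate per component, and put $S_J=\bigcup_{i\in J}S_i$. The alternating sums of the maps which add gates make
$$D^k=\bigoplus_{|J|=k+1}\A_{(N,S_J)}(U_{S_J}),\qquad k=0,1,2,$$
into a complex. Each $U_{S_J}=(U_{S_0}\times\mathbf G^J)/\mathbf G$ is affine. By Theorem~\ref{thm:flat}, the complex for $n+1$ therefore maps onto the complex for $n$, and the kernel is the classical complex
$$\big(\OO(U_{S_0})\otimes E^\bullet\big)^{\mathbf G},\qquad E^k=\bigoplus_{|J|=k+1}\OO(\mathbf G^J).$$
The sequence $0\to\K\to E^0\to E^1\to E^2$ is the tensor cube of $\K\to\OO(\mathbf G)$, so it is exact. The modules $\OO(U_{S_0})\otimes E^k$ are injective. So the classical complex has $H^0=\OO_{\M_N}(U)$ and $H^1=H^1(\mathbf G,\OO(U_{S_0}))=0$.

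Hence every invariant function lifts, order by order, to a cocycle $(f_1,f_2,f_3)$. Over $S_1\cup S_2$ the image of $f_1$ equals that of $f_2$, which is $G^{S_1}$-invariant. Adding gates is injective and equivariant, so $f_1$ is invariant.
\end{proof}

Call an embedding $j:N\to N'$ of manifolds without gates \emph{visible} if it takes some gate set $S$ into the free boundary of $N'$. Call an isotopy visible if one $S$ serves throughout. Extending $j(S)$ to a gate set of $N'$ and taking invariants, we obtain maps
$$j_*:\Oh_N(U)\to\Oh_{N'}(U')$$
for all regular open sets with $r_j(U')\subseteq U$.

\begin{Lemma}\label{lem:vis}
The map $j_*$ does not depend on the gates, and it is invariant under visible isotopy. If $j$, $j'$ and $j'j$ are visible, then $(j'j)_*=j'_*j_*$.
\end{Lemma}
\begin{proof}
The map commutes with adding gates. So any two choices of gates can be compared through a third, as above. For the composition, use a gate set of $N$ which is visible for $j'j$.

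Now let $j_s$ be a visible isotopy. For $s$ near $s_0$, write $j_s=\phi_s\circ j'_s$, where $j'_s$ is stationary on $S$ and $\phi_s$ is an isotopy of $N'$, starting at the identity and supported near $j_{s_0}(S)$. Then $(j'_s)_*$ is constant by \eqref{eq:repar}. Computing with gates outside the support of $\phi_s$ shows that $(\phi_s)_*$ is the identity.
\end{proof}

\section{Applications}

\subsection{Quantization of Coloured Surfaces}
For a coloured surface $\Sigma$ we write $\Oh_\Sigma=\Oh_{\Sigma_I}$ and $\M^\hbar_\Sigma=(\M_\Sigma^\reg,\Oh_\Sigma)$. Let $\mu:\Sigma_I\sqcup\Sigma_I\to\Sigma_I$ stack the first copy above the second. This embedding is visible, with gates on the top and bottom faces. We set $fg=\mu_*(f\otimes g)$.

\begin{Theorem}\label{thm:surf}
\begin{enumerate}
\item The assignment $\Sigma\mapsto\M_\Sigma^\hbar$ is a contravariant functor from all coloured surfaces and all their embeddings to spaces with a sheaf of associative $\K\hh$-algebras. Isotopic embeddings induce the same morphism.
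\item If every component of $\Sigma$ has some uncoloured boundary, then $\M_\Sigma^\reg=\M_\Sigma$. The sheaf $\Oh_\Sigma$ is a deformation over every tame open set, and over every open set if $\Sigma$ is bordered.
\item On surfaces with skeleta and embeddings compatible with them, this functor is isomorphic to that of \cite[Theorem~4.1]{LS15}. For every bordered $\Sigma$, it quantizes the Poisson structure of \cite{LS12}.
\end{enumerate}
\end{Theorem}
\begin{proof}
We begin with (2). Let $\Sigma$ be connected, with some uncoloured boundary, and give $\Sigma_I$ one gate. The loops around the circular walls form part of a free basis of $\pi_1(\Sigma)$. So $X_{\Sigma_I}$ is a product, with a factor $G\times^{C_w}C_w$ for each circular wall, a factor $G$ for each remaining generator, and a factor $G/C_w$ for each segment. This product has pure dimension $d(\Sigma_I)$. The rest of (2) is Lemma~\ref{lem:tame}.

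Next we prove (1). An embedding $\Sigma\to\Sigma'$ maps a component without uncoloured boundary isomorphically onto a component of $\Sigma'$. Together with (2), this shows that restriction preserves regular points. The induced embedding $\Sigma_I\to\Sigma'_I$ is visible and commutes with stacking. So Lemma~\ref{lem:vis} gives functoriality, isotopy invariance and the unit law. It also gives associativity when every component has uncoloured boundary, since gates can then be placed on the sides.

In general the middle layer of a triple stack is not visible, and we argue with germs. Let $\Sigma^\circ$ be $\Sigma$ with an open disc removed from each component. By Theorem~\ref{thm:flat} and Lemma~\ref{lem:alg}, the map $\A_{\Sigma^\circ_I}\to\A_{\Sigma_I}$ is onto on stalks, and adding gates is injective on stalks at regular points.

Given sections $f,g,h$, represent $f$ with gates on the top face and $h$ with gates on the bottom face. Lift their germs to $\tilde f$ and $\tilde h$ on $\Sigma_I^\circ$. Give the middle layer two gate sets over the removed discs, $S^+$ on its top face and $S^-$ on its bottom face. The section $g$ comes from $S^+$ alone, and also from $S^-$ alone. Let
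$$e:\Sigma_I^\circ\sqcup\Sigma_I\sqcup\Sigma_I^\circ\to\Sigma_I$$
stack the three layers, and stretch the middle one through the holes so that $S^+$ and $S^-$ reach the outer faces. Let $e':\Sigma_I^\circ\sqcup\Sigma_I\to\Sigma_I$ do the same for the upper two layers.

Representing $g$ with $S^-$ and retracting the upward fingers shows that $e'_*(\tilde f\otimes g)$ is the germ of $fg$. By injectivity, this remains true when $g$ is represented with $S^+$ and the gates $S^-$ are dropped. We can then retract the downward fingers of $e$, and find $e_*(\tilde f\otimes g\otimes\tilde h)=(fg)h$. By symmetry, the same germ equals $f(gh)$.

For (3), recall the construction of \cite[\S~3.4]{LS15}. A skeleton is a spine of $\Sigma_I$ drawn in $\Sigma$, each of whose edges joins a positive wall to a negative one. The sheaf is $\OO_{\M_\Sigma}\hh$. The product is the pointwise product, precomposed at each wall with the element $\kappa$ which represents the parenthesized braid
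$$(1^a\cdots k^a)(1^b\cdots k^b)\to(1^a1^b)\cdots(k^ak^b),$$
in which the $a$-strands pass over the $b$-strands. It is computed with $t$ at positive walls and with $-t$ at negative walls. A compatible embedding acts by reparenthesization followed by pullback.

By Lemma~\ref{lem:desc}, we may compute our functor with $\A_{\Sigma_I}$ and no gates. Use the skeleton as a spine, directed from positive to negative walls, and order the edges at every wall from left to right as seen along this direction. Stack two copies of the spine, and choose the collections which move the upper copy to the left. Along each edge we then see two parallel strands, which gives the pointwise product of matrix coefficients.

At a positive wall we see the braid above, which acts on vectors by $\kappa(t)$. At a negative wall we see its inverse, which acts on covectors by the transpose of $\kappa(t)^{-1}$. Now $\kappa$ is the exponential of a Lie series in the $\hbar t^{a,b}$. Minus the transpose is a Lie algebra homomorphism which sends $t^{a,b}$ to $-t^{a,b}$. So the action on covectors is $\kappa(-t)$, and the two products agree.

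A compatible embedding is isotopic to one taking edges to parallel copies of edges. The resulting tangles have no crossings and no extrema, so they contribute only reparenthesizations. Hence the morphisms agree as well.

Finally, let $\Sigma$ be any bordered surface. Add to each component a positive and a negative wall coloured by $G$. This changes neither $X_{\Sigma_I}$ nor, by Lemma~\ref{lem:alg}, the sheaf of algebras. The new surface has a skeleton, so the claim about the Poisson structure follows from \cite[Theorem~4.1]{LS15}.
\end{proof}

\begin{remark}
Opening each circular wall into a segment, and removing a disc from each component, turns any $\Sigma$ into a bordered surface embedded in $\Sigma$. By functoriality, restriction to this surface is a Poisson map for the bracket defined by commutators in $\Oh_\Sigma$. When $G$ is reductive and all walls are coloured by a Borel subgroup, $\M_\Sigma$ is the moduli space of framed local systems of Fock and Goncharov \cite{FG}, the circular walls being their punctures; compare \cite{JLSS}. For uncoloured closed surfaces and classical groups, star products on global functions go back to \cite{AMR}.
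\end{remark}

\subsection{Quantization of Coloured Cobordisms}
Let $W:\Sigma_0\to\Sigma_1$ be a coloured cobordism. We call an open set $U\subseteq\M_W$ \emph{graphical} if $\vdim W=\vdim(\Sigma_0\times I)$ and $r_0$ is an open immersion of moduli stacks over $U$. Explicitly, choose a gate set $S_0$ on the top face of the collar $\Sigma_0\times I$, and extend it to a gate set $S$ of $W$. The second condition says that $U_S$ is a principal $G^{S\setminus S_0}$-bundle over an open subset of $X_{(\Sigma_0\times I,S_0)}$.

A graphical set consists of regular points. We identify it with its image in $\M_{\Sigma_0}$, and obtain a map $F_W=r_1r_0^{-1}:U\to\M_{\Sigma_1}$.

\begin{Theorem}\label{thm:cob}
Let $W:\Sigma_0\to\Sigma_1$ and $W':\Sigma_1\to\Sigma_2$ be coloured cobordisms, and let $W''=W\cup_{\Sigma_1}W'$. For open sets $U\subseteq\M_W$ and $U'\subseteq\M_{W'}$, let $U''\subseteq\M_{W''}$ be the set of points whose restrictions lie in $U$ and $U'$.
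\begin{enumerate}
\item The sheaf $\Oh_W$ on $\M_W^\reg$ is an $(r_0^{-1}\Oh_{\Sigma_0},r_1^{-1}\Oh_{\Sigma_1})$-bimodule with a distinguished section $1$. It is a deformation of $\OO_{\M_W}$ over every tame open set. It depends on $W$ only up to diffeomorphism and homotopy of the framing, both relative to the ends.
\item Suppose that $U$, $U'$ and $U''$ are regular, that $U$ and $U'$ are principal, and that they restrict into a principal open set $V\subseteq\M_{\Sigma_1}$. Then there is a canonical isomorphism, compatible with the outer actions,
$$\Oh_W(U)\mathbin{\hat\otimes}_{\Oh_{\Sigma_1}(V)}\Oh_{W'}(U')\cong\Oh_{W''}(U'').$$
\item If $U$ is graphical, then there is a unique morphism of ringed spaces
$$F_W^\hbar=(F_W,F_W^\sharp):\M_{\Sigma_0}^\hbar|_U\to\M_{\Sigma_1}^\hbar\qquad\text{with}\qquad F_W^\sharp(b)\cdot1=1\cdot b.$$
It reduces to $F_W$ at $\hbar=0$. If $U'$ is graphical too, then so is $U''$, and $F^\hbar_{W''}=F^\hbar_{W'}\circ F^\hbar_W$ over $U''$.
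\end{enumerate}
\end{Theorem}
\begin{proof}
Stacking $\Sigma_0\times I$ above $W$, or $\Sigma_1\times I$ below it, gives embeddings into $W$. Stacking $W$ above $W'$ gives an embedding into $W''$. Every component of a bordered surface has uncoloured boundary. So these embeddings, their composites, and the evident isotopies between the composites are all visible, with gates on the sides.

By Lemma~\ref{lem:vis} we obtain a bimodule structure on $\Oh_W$. We also obtain a pairing $(m,m')\mapsto m*m'$ with values in $\Oh_{W''}$. It is linear for the outer actions, and satisfies
\begin{equation}\label{eq:bal}
(m\cdot b)*m'=m*(b\cdot m'),\qquad 1*1=1 .
\end{equation}
Modulo $\hbar$, all these operations are products of pulled back functions. A diffeomorphism together with a homotopy of framings is an invertible visible embedding. With Lemma~\ref{lem:tame}, this proves (1).

For (2), the moduli stack over $U''$ is the affine scheme $U\times_VU'$, so $U''$ is principal. By Lemma~\ref{lem:tame}, all four modules are deformations. The map induced by $*$ therefore reduces modulo $\hbar$ to the isomorphism $\OO(U)\otimes_{\OO(V)}\OO(U')\to\OO(U'')$. Its target is flat. By Lemma~\ref{lem:alg} it is bijective modulo every $\hbar^n$, and hence in the limit.

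For (3), the map $a\mapsto a\cdot1$ is induced by the collar $\Sigma_0\times I\to W$. By Theorem~\ref{thm:flat} and Lemma~\ref{lem:desc}, it is an isomorphism $\Oh_{\Sigma_0}|_U\to\Oh_W|_U$. So the stated equation defines $F_W^\sharp$ uniquely, and $F_W^\sharp\equiv F_W^*$ modulo $\hbar$. It is multiplicative, because
$$1\cdot bb'=F_W^\sharp(b)\cdot1\cdot b'=F_W^\sharp(b)F_W^\sharp(b')\cdot1 .$$
Open immersions are stable under base change and composition, and
$$\vdim W''=\vdim W+\vdim W'-\vdim(\Sigma_1\times I).$$
So $U''$ is graphical. For a section $b$ of $\Oh_{\Sigma_2}$, \eqref{eq:bal} gives
$$(1*1)\cdot b=1*\big(F_{W'}^\sharp(b)\cdot1\big)=\big(1\cdot F_{W'}^\sharp(b)\big)*1=F_W^\sharp\big(F_{W'}^\sharp(b)\big)\cdot(1*1).$$
This is the composition law.
\end{proof}

\begin{remark}
The hypotheses in (2) are needed only to remove the gates. After we place a gate across the uncoloured boundary of each component of $\Sigma_1$, that surface is a cut of $W''$. Theorem~\ref{thm:exc} then gives a gluing formula at every point, regular or not, and with any stabilizer.
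\end{remark}

\subsection{Examples}

\begin{Example}[Embeddings]
Embeddings of bordered surfaces $\Sigma_0\xrightarrow{i_0}\Sigma\xleftarrow{i_1}\Sigma_1$ define the cobordism
$$W=(\Sigma_0\times[2,3])\cup(\Sigma\times[1,2])\cup(\Sigma_1\times[0,1]),$$
and $\Oh_W=\Oh_\Sigma$. If $i_0$ induces an isomorphism of moduli stacks, then $\M_W$ is graphical and $F_W^\sharp=(i_0)_*^{-1}(i_1)_*$. Taking $i_0=\mathrm{id}$ recovers functoriality for embeddings. The coproduct of \cite[Theorem~4.2]{LS15} is also of this form. It is therefore an invariant of the framed cobordism, and does not depend on how that cobordism is sliced.
\end{Example}

\begin{Example}[A symplectic groupoid]\label{ex:groupoid}
Let $(\g,\h,\h^*)$ be a Manin triple, with $t$ the inverse of its pairing. Suppose it integrates to subgroups $H,H^*\subseteq G$ for which multiplication $H^*\times H\to G$ is an isomorphism of varieties. Let $\Sigma$ be a square whose sides carry walls coloured $H,H^*,H,H^*$. Then $\M_\Sigma$ is the Lu--Weinstein symplectic groupoid \cite{Se11}.

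Let $W:\Sigma\sqcup\Sigma\to\Sigma$ be the product of a planar Y-shaped region with an interval. Its two Y-shaped faces carry $H$-walls, and its three lateral strips carry $H^*$-walls. Frame the Y-shaped faces and the two outer strips upwards, and fix any framing of the inner strip which is upward at its ends. Then
$$\M_W=\big((G/H)^2\times(G/H^*)^3\big)/G$$
is the graph of the groupoid multiplication. This multiplication is defined only on a subvariety of codimension $\dim H$, so a homomorphism of algebras cannot describe it.

Here $W$ is a handlebody, and all the moduli spaces are principal. Put $A=\Oh_\Sigma(\M_\Sigma)$. Theorem~\ref{thm:cob} quantizes the multiplication to a topologically free $(A\mathbin{\hat\otimes}A,A)$-bimodule $E$. The two composite cobordisms $\Sigma\sqcup\Sigma\sqcup\Sigma\to\Sigma$ are isomorphic handlebodies, so
$$(E\mathbin{\hat\otimes}A)\mathbin{\hat\otimes}_{A\hat\otimes A}E\cong(A\mathbin{\hat\otimes}E)\mathbin{\hat\otimes}_{A\hat\otimes A}E .$$
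\end{Example}

\begin{Example}[Homology cylinders]
Let $G$ be unipotent, and let $\Sigma$ be connected and bordered. Let $W$ have the same coloured boundary as $\Sigma\times I$, and suppose that both inclusions $\Sigma\to W$ are rational homology equivalences. By Stallings' theorem \cite{St}, they induce isomorphisms on all rational nilpotent quotients of the fundamental groups. For every commutative $\K$-algebra $\Lambda$, the group $G(\Lambda)$ is nilpotent and uniquely divisible. So $r_0$ and $r_1$ are isomorphisms of stacks.

Since $\chi(W)=\chi(\Sigma)$, the whole of $\M_W$ is graphical. Thus the action of the mapping class group on $\M_\Sigma^\hbar$ extends to the monoid of rational homology cylinders.
\end{Example}

\begin{Example}[The framing matters]\label{ex:anomaly}
Let $W$ be $\Sigma\times I$, with the framing of one wall $w\times I$ making a full turn. Then $F_W$ is the identity. By the construction in Lemma~\ref{lem:hb}, $F_W^\sharp$ is the twist $e^{\pm\hbar c/2}$ acting at $w$.

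Write $t=\sum_i(x_i\otimes y_i+y_i\otimes x_i)$ with $x_i\in\mf c_w$. On $C_w$-invariant functions, $c$ acts as the element $\eta=\sum_i[x_i,y_i]$ of $\g$. For an $H$-wall of the square in Example~\ref{ex:groupoid}, we have $\langle\eta,x\rangle=\operatorname{tr}(\operatorname{ad}_x|_\h)$ for $x\in\h$. Fixing the gauge at two other walls identifies $\M_\Sigma$ with $G/H\times G/H^*$, and $\eta$ acts by right translation on the first factor. So $F_W^\sharp\neq\mathrm{id}$ whenever $\h$ is not unimodular.
\end{Example}

\end{document}
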